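\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\NN{\mathcal{N}}
\def\LL{\mathcal{L}}
\def\epsilon{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}

\begin{document}
\title{\bf Wave-blocking for bistable reaction-diffusion equations in multidimensional periodic habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when bistable fronts are blocked by a periodic habitat in dimension $N\ge2$. If the habitat is smooth and its period $L$ is small, we prove that, outside a set of directions whose measure is smaller than any power of $L$, smooth standing waves exist and the slightest imbalance between the two stable states makes the front move. For arbitrary periods, we find all the points of continuity of the blocking threshold as a function of the direction, and we give two-sided bounds for the speed near its discontinuities. Lastly, we show that balanced habitats obey an all-or-nothing law: either every compactly supported population dies out, or all interfaces are frozen forever. Habitats with small period are of the first kind.
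\end{abstract}

\section{Introduction and main results}

We consider the equation
\be\label{eq}
u_t=\dv(A(x/L)\nabla u)+f_\lambda(x/L,u),\quad t\in\R,\ x\in\R^N,
\ee
with $N\ge2$, and we ask in which directions, and for which reactions, the habitat keeps fronts from moving. The matrix field $A$ is smooth, symmetric, positive definite and $\Z^N$-periodic. The reaction is
$$f_\lambda=f+\lambda g,\qquad\lambda\in I=[-\bar\lambda,\bar\lambda],$$
where $\bar\lambda>0$, $\T^N=\R^N/\Z^N$, and $f,g\in C^2(\T^N\times[0,1])$ vanish at $u=0$ and $u=1$. Denoting by $\overline f$ the mean of $f$ over $\T^N$, we assume that
\be\label{bal}
\int_0^1\overline f(u)\,du=0,\qquad g>0\ \hbox{ in }\T^N\times(0,1).
\ee
Thus the habitat is balanced for $\lambda=0$, and $\lambda$ measures the advantage of the state $1$. An example is $f_\lambda=u(1-u)(u-\theta(x)+\lambda)$, where $\theta$ has mean $1/2$. We ask that, for some $\gamma>0$ and $\delta\in(0,1/2)$,
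\be\label{stab}
\partial_uf_\lambda\le-\gamma\ \hbox{ in }\T^N\times([0,\delta]\cup[1-\delta,1]),\ \hbox{ for all }\lambda\in I,
\ee
and we make the usual bistability assumption:
\be\label{bist}
\hbox{for all }\lambda\in I,\hbox{ every }L\Z^N\hbox{-periodic steady state }0<\bar u<1\hbox{ is linearly unstable.}
\ee
This means that the periodic principal eigenvalue of the linearization at $\bar u$ is positive. We extend $f_\lambda$ linearly for $u\notin[0,1]$, so that $f_\lambda$ and $\partial_uf_\lambda$ are $K$-Lipschitz in $u$ for some $K$. Except in Theorem~\ref{thsmall} and its proof, the period is fixed and we scale it to $L=1$.

\subsubsection*{Pulsating fronts and the pinning interval}

A pulsating front in the direction $e\in\mathbb S^{N-1}$ with speed $c\neq0$ is a solution $u=U(x\cdot e-ct,x/L)$ ranging in $[0,1]$, where $U(\xi,y)$ is periodic in $y$, $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$. A stationary front, or front with speed $0$, is a steady state converging uniformly to $1$ as $x\cdot e\to-\infty$ and to $0$ as $x\cdot e\to+\infty$.

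We take the following facts from Ducrot~\cite{du} and Giletti and Rossi~\cite{gr}; see also the summary in~\cite[Theorem~1]{dg}. Under the above assumptions, there is a front for every $e$ and $\lambda$, and its speed $c(e,\lambda)$ is unique. If this speed is not zero, then both $c(e,\lambda)$ and $u_t$ have the sign of $\int_0^1\overline{f_\lambda}$, that is, of $\lambda$.

We check in Proposition~\ref{prointerval} that
$$\{\lambda\in I\ |\ c(e,\lambda)=0\}=[\lambda_-(e),\lambda_+(e)]\ni0.$$
This is the pinning interval. We state our results for the blocking threshold $\lambda_+$. Those for $\lambda_-$ follow by changing $u$ into $1-u$.

\subsubsection*{Some known results}

Xin constructed fronts in weakly heterogeneous unbalanced media~\cite{x1}, and gave examples of blocking~\cite{x2}. In dimension one, Fang and Zhao~\cite{fz} obtained fronts for bistable monotone semiflows. Ding, Hamel and Zhao~\cite{dhz} proved that fronts move when the period is small and the homogenized speed is not zero, and they studied the boundary of the set of periods for which fronts move. Their paper is our starting point. The case of a zero homogenized speed on the line is considered in~\cite{dlx}. Without~\eqref{bist}, fronts may fail to exist~\cite{zl}.

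In higher dimensions, a habitat can block some directions and not others~\cite{dg,dr}. For balanced equations, Barles and Souganidis~\cite{bs} derived an effective curvature flow under the hypothesis that smooth standing pulsating waves exist. Morfe~\cite{mor} studied these waves variationally and showed that they need not be smooth. Feldman and Morfe~\cite{fm} proved that the families of plane-like solutions generically have gaps, built media which are pinned in every direction, and suggested that pinning in every direction should be generic in some sense.

The dependence of pinning on the direction is better understood for other models. On the lattice $\Z^2$ with a piecewise linear reaction, the threshold is discontinuous exactly at the rational directions~\cite{cmv}. The discontinuities persist for nearby reactions~\cite{mp}, and Hoffman and Mallet-Paret~\cite{hm} obtained them in the axis directions under a generic nondegeneracy condition. For Frenkel-Kontorova chains, see~\cite{wq} for continuity at irrational rotation numbers and~\cite{bmqz} for generic jumps at rational ones. Feldman~\cite{fe} has related results for a free boundary problem, mainly in the plane.

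\subsubsection*{Absence of blocking for small $L>0$}

The implicit function argument of~\cite{dhz} needs a nonzero homogenized speed, and the range of periods it covers is not uniform as $\lambda\to0$. Our first result shows that, as soon as $N\ge2$, there is no blocking at all in most directions.

\begin{theo}\label{thsmall}
Assume that $f$ is of class $C^\infty$, that~\eqref{bal} and~\eqref{stab} hold, and that each $\overline{f_\lambda}$ has a single zero in $(0,1)$, where its derivative is positive. For every $p\ge1$, there are $L_*>0$ and $\kappa>0$ with the following property. If $0<L<L_*$, then~\eqref{bist} holds and, for every $e\in\mathbb S^{N-1}$ such that
\be\label{dioph}
|k-(k\cdot e)e|\ge L^p|k|^{-2}\ \hbox{ for all }k\in\Z^N\setminus\{0\},
\ee
\begin{itemize}
\item[(i)] there is $U\in C^2(\R\times\T^N)$, with $U(-\infty,\cdot)=1$ and $U(+\infty,\cdot)=0$, such that $U(x\cdot e-s,x/L)$ is a steady state for $\lambda=0$ and every $s\in\R$;
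\item[(ii)] $|c(e,\lambda)|\ge\kappa|\lambda|$ for all $\lambda\in I$, so that $\lambda_-(e)=\lambda_+(e)=0$.
\end{itemize}
The directions which do not satisfy~\eqref{dioph} have measure $O(L^p)$.
\end{theo}

The oscillations of $A$ and $f$ are not assumed to be small. The function $U$ is a standing pulsating wave of the kind postulated in~\cite{bs}. To our knowledge, its existence was not known for a general class of habitats depending on all the variables. The proof is a Newton scheme with small divisors. It adapts the method of Kozlov~\cite{ko} and Moser~\cite{mo2} for foliations of a torus to a singularly perturbed problem on an infinite cylinder.

An arithmetic condition on $e$ is needed. We call $e$ rational if it is a multiple of a vector of $\Z^N$. The next statement is in the spirit of the genericity results of~\cite{fm}.

\begin{pro}\label{progen}
Fix $A$, $g$ and $L$. Among the $C^\infty$ functions $f$ satisfying~\eqref{bal}--\eqref{bist} for some $\gamma,\delta,\bar\lambda$, those for which $\lambda_+(e)>0$ in every rational direction form a residual set.
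\end{pro}

\subsubsection*{The blocking threshold as a function of the direction}

From now on the period is arbitrary and~\eqref{bal}--\eqref{bist} are in force. We first show that, up to an error $O(1/R)$, the threshold only depends on the signs of $l\cdot e$ for the lattice vectors $l$ of length at most $R$.

\begin{theo}\label{thcont}
There is a constant $C$ such that $\lambda_+(e')\ge\lambda_+(e)-C/R$ for all $R>0$ and all directions $e,e'$ satisfying
\be\label{cell}
l\cdot e\le0\ \Longrightarrow\ l\cdot e'\le0,\qquad\hbox{for all }l\in\Z^N\hbox{ with }|l|\le R.
\ee
\end{theo}

For each $R$, the conditions~\eqref{cell} define finitely many rational polyhedral cones. Hence the value $\max_e\lambda_+(e)$, above which all fronts move, is determined within $C/R$ by a finite list of rational directions which does not depend on the habitat.

To describe what happens when one of the signs changes, set
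$$\Lambda_e=\{k\in\Z^N\ |\ k\cdot e=0\},\qquad V_e=\Lambda_e^\perp.$$
The space $V_e$ is the smallest rational subspace containing $e$.

\begin{theo}\label{thspeed}
Let $e$ be such that $0<\lambda_+(e)<\bar\lambda$. There are $\kappa,\epsilon>0$ such that
\be\label{lower}
c(e',\lambda)\ge\kappa\dist(e',V_e)\quad\hbox{whenever }|e'-e|+|\lambda-\lambda_+(e)|\le\epsilon.
\ee
Furthermore, there is a constant $C$ such that, for each $\lambda<\lambda_+(e)$,
\be\label{upper}
c(e',\lambda)\le C\dist(e',V_e)\quad\hbox{for all }e'\hbox{ close enough to }e.
\ee
\end{theo}

\begin{cor}\label{cor}
If $0<\lambda_+(e)<\bar\lambda$ and $e_n\to e$, then $\lambda_+(e_n)\to\lambda_+(e)$ if and only if $e_n\in V_e$ for all large $n$. At a direction where $\lambda_+(e)<\bar\lambda$, the function $\lambda_+$ is therefore continuous if and only if $\lambda_+(e)=0$ or $\Lambda_e=\{0\}$.
\end{cor}

So, for $\lambda$ slightly below the threshold, the blocked directions near $e$ are exactly those of $V_e$, and the speed grows linearly away from them. No nondegeneracy or genericity is required. The most delicate case is $1<\dim V_e<N$, where the front has no compact cross-section and no center manifold reduction is available. Our argument replaces $f_\lambda$ by its linear interpolant across the gaps of a family of steady states. The new equation has an exact calibration, and the interpolation error is controlled by the energy excess.

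\subsubsection*{Extinction or freezing in balanced habitats}

The last result deals with the Cauchy problem. All initial data range in $[0,1]$.

\begin{theo}\label{thalt}
Exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] For $\lambda=0$, every solution with compactly supported initial datum $u_0$ converges uniformly to $0$ as $t\to+\infty$, and every solution for which $1-u_0$ is compactly supported converges uniformly to $1$. No steady state $0<w<1$ converges to $0$, or to $1$, as $|x|\to+\infty$.
\item[(ii)] There are $R,\eta,\lambda_*>0$ such that, for all $|\lambda|\le\lambda_*$, all $u_0$ and all $x_0\in\R^N$,
\begin{align*}
u_0\le\eta\hbox{ in }B(x_0,R)\ &\Longrightarrow\ u(t,x_0)\le\delta\hbox{ for all }t>0,\\
u_0\ge1-\eta\hbox{ in }B(x_0,R)\ &\Longrightarrow\ u(t,x_0)\ge1-\delta\hbox{ for all }t>0.
\end{align*}
\end{itemize}
Case (i) occurs if and only if, for $\lambda=0$, there is a continuous increasing family of steady states $(\ell_s)_{s\in[0,1]}$ with $\ell_0=0$ and $\ell_1=1$.
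\end{theo}

Thus a single localized steady state forces every interface, whatever its shape, to stay forever within a fixed distance of its initial position. The theorem is an analogue, in any dimension, of the alternative between invariant circles and regions of instability for twist maps~\cite{ma2}, which was approached through gradient flows in~\cite{sl}.

Both cases occur. Case~(ii) implies that $c(e,\lambda)=0$ for all $e$ and $|\lambda|\le\lambda_*$. Therefore, {\it under the assumptions of Theorem~\ref{thsmall}, case~(i) holds for all small $L$}, even if all rational directions are pinned. An example of case~(ii) with a homogeneous cubic reaction is given in the Appendix. We do not identify the effective law of motion in case~(i).

\medskip\noindent{\bf Outline of the paper.} Section~\ref{sec2} gathers some comparison tools. Theorem~\ref{thsmall} is proved in Section~\ref{sec3}, Theorems~\ref{thcont} and~\ref{thspeed} in Section~\ref{sec4}, and Theorem~\ref{thalt} in Section~\ref{sec5}. The Appendix contains the proof of Proposition~\ref{progen} and the example.

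\section{Stationary fronts and supersolutions}\label{sec2}

We write $\NN_\lambda w=\dv(A\nabla w)+f_\lambda(x,w)$, and $T_mw=w(\cdot+m)$ for $m\in\Z^N$. Steady states range in $[0,1]$, and sets of functions carry the topology of locally uniform convergence. If $z\ge0$ is the difference of two ordered steady states, it solves a linear equation whose potential is bounded by $K$. The Harnack inequality and gradient estimates give
\be\label{harnack}
|\nabla z|\le Cz,\qquad z(y)\le \mathrm e^{C|x-y|}z(x)\ \hbox{ for all }x,y\in\R^N.
\ee
There is also a small $\kappa_0>0$ such that, for $\lambda'<\lambda$ in $I$ and $\eta=\kappa_0(\lambda-\lambda')$, one has $\eta\le\delta/2$ and
\be\label{shift}
f_{\lambda'}(x,s+\eta)\le f_\lambda(x,s)-\gamma\eta,\quad f_\lambda(x,s-\eta)\ge f_{\lambda'}(x,s)+\gamma\eta\quad\hbox{for }s\in[0,1].
\ee
This follows from~\eqref{stab} when $s\notin[\delta/2,1-\delta/2]$, and from $g>0$ otherwise.

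\begin{lem}\label{lemcomp}
Let $\lambda',\lambda,\eta$ be as in~\eqref{shift}, and let $0\le w\le1$ satisfy $w_t-\NN_\lambda w\ge-\gamma\eta$ for $t>0$. If, for some $M$ and $\sigma$, one has $w(0,x)\ge1-\eta$ for $x\cdot e\le-M$ and $w(t,x)\le1/4$ for $x\cdot e\ge\sigma t+M$, then $c(e,\lambda')\le\sigma$.
\end{lem}

\begin{proof}
By~\eqref{shift}, $w+\eta$ is a supersolution for $\lambda'$. A lattice translate of the front lies below it at $t=0$. This translate is then less than $1/2$ for all $t>0$ and $x\cdot e\ge\sigma t+M$.
\end{proof}

\begin{lem}\label{lemfront}
(i) A non-periodic steady state $v$ such that
\be\label{weak}
T_mv\le v\ \hbox{ whenever }m\cdot e>0
\ee
is a stationary front in the direction $e$.

(ii) If $c(e,\lambda)=0$, there is a stationary front $v$ such that $T_mv\le v$ whenever $m\cdot e\ge0$. We call such a front {\rm ordered}.
\end{lem}

\begin{proof}
(i) Fix $m_0$ with $m_0\cdot e>0$. By~\eqref{weak}, the monotone limits $v_\pm=\lim_{j\to\pm\infty}T_{jm_0}v$ are periodic steady states. The differences $|T_{jm_0}v-v_\pm|$ are positive. Once normalized at the origin, they converge along a subsequence to a positive solution of the linearized equation at $v_\pm$. The Dirichlet principal eigenvalues of this linearization in balls are thus negative. Since the operator is symmetric, they converge to the periodic principal eigenvalue~\cite{bhr}, and $v_\pm$ is not unstable. By~\eqref{bist}, $v_+=0$ and $v_-=1$. The uniformity of the limits as $x\cdot e\to\pm\infty$ follows from~\eqref{weak}.

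(ii) Let $w$ be a stationary front. If $m\cdot e$ is larger than some constant, then at each point where $T_mw>w$ these two values lie both in $[0,\delta]$ or both in $[1-\delta,1]$. The maximum principle and~\eqref{stab} then give $T_mw\le w$. Hence $W=\inf\{T_mw\ |\ m\cdot e\le0\}$ lies between two translates of $w$, and $T_mW\le W$ whenever $m\cdot e\ge0$. The solution starting from $W$ keeps these two properties and is nonincreasing in time. Its limit is the desired front.
\end{proof}

\begin{pro}\label{prointerval}
The zero set of $c$ is closed in $\mathbb S^{N-1}\times I$, and its section at each $e$ is an interval containing $0$. In particular, $\lambda_+$ is upper semicontinuous.
\end{pro}

\begin{proof}
The sign property gives $c(e,0)=0$. If $c(e,\lambda)=0$ and $0<\lambda'<\lambda$, then $c(e,\lambda')=0$ by Lemma~\ref{lemcomp}. Negative values of $\lambda$ are treated symmetrically.

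Let now $c(e_n,\lambda_n)=0$ and $(e_n,\lambda_n)\to(e,\lambda)$. By~\eqref{harnack}, ordered fronts $v_n$ can be translated so that $\delta/C\le v_n\le\delta$ in $[0,1]^N$. A limit $v$ satisfies~\eqref{weak}. It is not periodic, because~\eqref{stab} excludes steady states ranging in $(0,\delta]$. By Lemma~\ref{lemfront}, $c(e,\lambda)=0$.
\end{proof}

The next lemma says that a supersolution only has to be strict on a sparse set to ensure robust blocking.

\begin{lem}\label{lemdense}
Let $W$ be bounded, belong to $W^{2,r}_{loc}(\R^N)$ for all $r<\infty$, and have the limits of a stationary front in the direction $e$. Assume that $\NN_\lambda W\le-\epsilon\mathbf 1_S$ a.e., where $\epsilon>0$ and $S$ is an open set on which $x\cdot e$ is bounded. Assume also that $S\supset B+\Gamma$, where $B$ is a ball, $\Gamma\subset\Z^N$, and $\dist(\cdot,\Gamma)$ is bounded on $e^\perp$. Then $c(e,\lambda')\le0$ for all $\lambda'\in I$ close to $\lambda$.
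\end{lem}

\begin{proof}
Let $\zeta$ be the bounded solution of $-\dv(A\nabla\zeta)+(K+1)\zeta=\mathbf 1_S$. It tends to $0$ as $|x\cdot e|\to+\infty$. Comparing it with translates of the solution with source $\mathbf 1_B$, one sees that it has a positive infimum on each strip $\{|x\cdot e|\le M\}$. The function $W'=W-\epsilon\zeta$ satisfies $\NN_\lambda W'\le-\epsilon\zeta$, and it is nonnegative by the maximum principle. For small $\eta>0$ we get $\NN_\lambda(W'+\eta)\le-\gamma\eta$, using the lower bound on $\zeta$ in a large strip and~\eqref{stab} outside of it. Thus $W'+\eta$ is a supersolution for $\lambda'$ close to $\lambda$, and we conclude as in Lemma~\ref{lemcomp}.
\end{proof}

\section{Small periods: proof of Theorem~\ref{thsmall}}\label{sec3}

In this section, $f$ is extended smoothly in such a way that $f>0$ for $u<0$ and $f<0$ for $u>1$. We work in the cylinder $\Sigma=\R\times\T^N$ with variables $(\xi,y)$. We write $\|\cdot\|_n$ for the $H^n(\Sigma)$ norm and $H^\infty=\bigcap_nH^n(\Sigma)$. Constants are independent of $e$ and $L$. The equation to be solved is
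$$\E(U):=\D\cdot(A(y)\D U)+f(y,U)=0,\qquad\D=e\,\partial_\xi+L^{-1}\nabla_y.$$
Let $\LL=\D\cdot(A\D\,\cdot)+\partial_uf(y,U)$ be its linearization. For any smooth $U$ connecting $1$ to $0$ with square integrable tails, translation invariance in $\xi$ and~\eqref{bal} give
\be\label{ident}
\LL(\partial_\xi U)=\partial_\xi\E(U),\qquad\int_\Sigma\E(U)\,\partial_\xi U=0.
\ee

\subsection{Approximate standing waves}

Let $\chi$ be a periodic solution of $\dv(A(e+\nabla\chi))=0$. Set $b=e\cdot A(e+\nabla\chi)+\dv(\chi Ae)$, and let $a_H>0$ be the mean of $b$. For any function $\psi(\xi)$,
\be\label{corrector}
\D\cdot\big(A\D(\psi+L\chi\psi')\big)=b\,\psi''+L\chi\,(e\cdot Ae)\,\psi'''.
\ee
Since $\overline f$ is bistable and balanced, the equation $a_H\phi''+\overline f(\phi)=0$ has a decreasing solution connecting $1$ to $0$. It satisfies $|\phi^{(j)}|\le C_j|\phi'|$ for $j\ge1$. Moreover, $0$ is the top of the spectrum of $a_H\partial_\xi^2+\overline f'(\phi)$, and it is a simple isolated eigenvalue with eigenfunction $\phi'$. Define
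$$U^1=\phi+L\chi\phi'+L^2\omega,\qquad\hbox{where }\dv_y(A\nabla_y\omega)=-b\phi''-f(y,\phi)$$
and $\omega$ has zero mean in $y$. Direct differentiation shows that $\rho_1=\partial_\xi U^1$ satisfies
\be\label{rho1}
\rho_1=(1+O(L))\phi',\quad|\D\rho_1|\le C|\phi'|,\quad q_1:=-\frac{\D\cdot(A\D\rho_1)}{\rho_1}=\partial_uf(y,\phi)+O(L),
\ee
uniformly in $\Sigma$.

\begin{lem}\label{lemapp}
For every integer $j\ge1$, there is a function $U^j=U^1+L\psi_j(\xi)+L^2Z_j$, with $\psi_j$ and $Z_j$ bounded in each $H^n(\Sigma)$, such that $\|\E(U^j)\|_n=O(L^j)$ for every $n$.
\end{lem}

\begin{proof}
We construct $U^j$ by induction as a polynomial in $L$. By Taylor's formula, $\E(U^j)=L^jr+O(L^{j+1})$ with $r\in H^\infty$. The second identity in~\eqref{ident} gives $\int_\R\overline r\phi'=0$. We can thus solve $a_H\psi''+\overline f'(\phi)\psi=-\overline r$, and then
$$\dv_y(A\nabla_y\tilde\omega)=-r-b\psi''-\partial_uf(y,\phi)\psi,$$
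with $\psi,\tilde\omega\in H^\infty$. By~\eqref{corrector}, $U^{j+1}=U^j+L^j(\psi+L\chi\psi'+L^2\tilde\omega)$ has the required properties.
\end{proof}

\subsection{The linearized equation}

We fix a large integer $P$, to be chosen below, we assume~\eqref{dioph}, and we look for a solution $U=U^{P+1}+Z$. The notation $X\lesssim Y$ means $X\le CL^{-\beta}Y$, where $\beta$ depends on $N$, $p$ and the Sobolev indices involved, but {\it not on $P$}.

\begin{lem}\label{leminv}
There is an integer $a>N+3$, depending only on $N$, such that the following holds for small $L$. If $Z\in H^\infty$, $\|Z\|_a\le L^2$ and $E=\E(U)$, then there is $H\in H^\infty$ with
\be\label{tame}
\|H\|_n\lesssim\|E\|_{n+a}+\|Z\|_{n+a}\|E\|_a\ \hbox{ for all }n,\qquad\|\LL H+E\|_0\lesssim\|E\|_a^2.
\ee
\end{lem}

\begin{proof}
We call {\it lines} the curves $\xi\mapsto(\xi,y_0+\xi e/L)$. The derivative along lines is $e\cdot\D$. A function $\theta$ which is constant on lines is identified with a function of $y_0\in\T^N$. For such a function, $\D\theta$ is constant on lines and orthogonal to $e$. If $\theta$ has zero mean, then~\eqref{dioph} gives
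\be\label{divisors}
\|\theta\|_{H^{n-2}(\T^N)}\lesssim\|\D\theta\|_{H^n(\T^N)}\quad\hbox{for all }n\ge0.
\ee
Let $\mathcal H$ be the Hilbert space of pairs $X=(\theta,w)$, where $\theta$ is a distribution on $\T^N$ with zero mean, $\int w\phi'\,d\xi=0$ on almost every line, and
$$\|X\|^2=\|\D\theta\|_{L^2(\T^N)}^2+\|w\|_0^2+\|\D w\|_0^2<+\infty.$$
With $\rho=\partial_\xi U$ and $q=\partial_uf(y,U)$, we look for $H=\rho\theta+w$. Define on $\mathcal H$ the bounded form
\begin{align*}
\mathcal B(X,X')=\int_\Sigma\Big(&\rho^2A\D\theta\cdot\D\theta'+A\D\theta\cdot(\rho\D w'-w'\D\rho)\\
&+A\D\theta'\cdot(\rho\D w-w\D\rho)+A\D w\cdot\D w'-qww'\Big).
\end{align*}

{\it Step 1: coercivity.} Let $\mathcal B_1$ be the same form with $(\rho_1,q_1)$ in place of $(\rho,q)$. By~\eqref{rho1}, Lemma~\ref{lemapp} and Sobolev embeddings, $q-q_1$ is $O(L)$ in $L^\infty$, while $\rho-\rho_1$ and $\D(\rho-\rho_1)$ are $O(L)$ in $L^2$ on each line. Hence $\mathcal B-\mathcal B_1$ has norm $O(L)$. An integration by parts gives
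$$\mathcal B_1(X,X)=\int_\Sigma\rho_1^2\,A\D(\theta+w/\rho_1)\cdot\D(\theta+w/\rho_1).$$
The spectral gap of $a_H\partial_\xi^2+\overline f'(\phi)$ means that $\min_{\alpha\in\R}\int_\R\phi'^2(h-\alpha)^2\le C\int_\R\phi'^2h'^2$. We apply this to $h=w/\rho_1$ on each line. Since $e\cdot\D\theta=0$ and $w$ is orthogonal to $\phi'$, we get $\|w\|_0^2\le C\mathcal B_1(X,X)$. By~\eqref{rho1}, it follows that
$$\|\rho_1\D\theta+\D w\|_0^2\le C\mathcal B_1(X,X).$$
The components of $\D w$ perpendicular to $e$ are orthogonal to $\phi'$ on each line. Integrating against $\phi'$ along lines thus bounds $\D\theta$, and then $\D w$. Consequently, $\|X\|^2\le C\mathcal B(X,X)$ for small $L$.

{\it Step 2: definition and regularity of $H$.} By~\eqref{ident}, the integral of $E\rho$ along lines has zero mean on $\T^N$. By~\eqref{divisors}, the linear form $X'\mapsto\int_\Sigma E(\rho\theta'+w')$ therefore has norm $\lesssim\|E\|_a$. Let $X=(\theta,w)\in\mathcal H$ be the solution of
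\be\label{LM}
\mathcal B(X,X')=\int_\Sigma E\,(\rho\theta'+w')\quad\hbox{for all }X'\in\mathcal H.
\ee
Translations in $y$ are isometries of $\mathcal H$, so~\eqref{LM} can be differentiated in $y$ by difference quotients. The form $\mathcal B$ involves $\theta$ and $\theta'$ only through $\D\theta$ and $\D\theta'$. Differentiating its coefficients $i$ times thus gives a form on $\mathcal H$ with norm $\lesssim1+\|Z\|_{i+a}$. By induction and interpolation,
$$\|\partial_y^\alpha X\|\lesssim\|E\|_{|\alpha|+a}+\|Z\|_{|\alpha|+a}\|E\|_a.$$
With~\eqref{divisors}, this controls all derivatives of $\theta$, and the $y$-derivatives of $w$ and $\partial_\xi w$. Taking $\theta'=0$ in~\eqref{LM} gives
$$\LL w+\D\cdot(\rho A\D\theta)+\D\rho\cdot A\D\theta+E=\tau\phi',$$
where $\tau$ is constant on lines and is found by integrating against $\phi'$ along them. The coefficient of $\partial_\xi^2w$ in this equation is $e\cdot Ae>0$. The higher $\xi$-derivatives of $w$ are then estimated by induction, with no further loss. After increasing $a$ by a fixed amount, we obtain the first inequality in~\eqref{tame}.

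{\it Step 3: the error.} By~\eqref{ident}, equation~\eqref{LM} also holds when $\theta'$ is constant. Any test function $H'$ can be written as $\rho\theta'+w'$, with $w'$ orthogonal to $\phi'$ on lines and $\|\theta'\|_{L^2(\T^N)}\le C\|H'\|_0$. Integration by parts yields
$$-\int_\Sigma H'\LL H=\mathcal B(X,X')-\int_\Sigma(\LL\rho)(\theta H'+\theta'w).$$
Since $\LL\rho=\partial_\xi E$, we get $\int_\Sigma(\LL H+E)H'=\int_\Sigma\partial_\xi E\,(\theta H'+\theta'w)$. Together with Step~2, this gives the second inequality in~\eqref{tame}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thsmall}}

Set $a'=a+2$, $M_0=L^{-P}$ and $M_{j+1}=M_j^{3/2}$. Let $S_j$ be the Fourier projection on frequencies at most $M_j$. Define $Z^{(0)}=0$ and $Z^{(j+1)}=Z^{(j)}+S_jH_j$, where $H_j$ is given by Lemma~\ref{leminv} for $Z^{(j)}$ and $E_j=\E(U^{P+1}+Z^{(j)})$. We choose $n$ large depending on $a$, then $P$ large, and then $L$ small. We claim that, for all $j$,
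\be\label{induction}
\|E_j\|_0\le M_j^{-1},\qquad1+\|Z^{(j)}\|_n\le M_j^{3a'},\qquad\|Z^{(j)}\|_a\le L^2.
\ee
This holds for $j=0$ by Lemma~\ref{lemapp}. Assume it up to $j$. The standard composition estimate gives $\|E_j\|_{n-2}\lesssim M_j^{3a'}$. Since $n$ is large, interpolation gives $\|E_j\|_{2a}\lesssim M_j^{-19/20}$ and $\|Z^{(j)}\|_{2a}\lesssim M_j^{1/20}$. By~\eqref{tame},
$$\|H_j\|_a\lesssim M_j^{-9/10},\qquad\|H_j\|_{n-a'}\lesssim M_j^{3a'}.$$
Therefore $1+\|Z^{(j+1)}\|_n\lesssim M_j^{4a'}$ and $\|Z^{(j+1)}\|_a\lesssim M_0^{-9/10}$. Moreover,
$$\|E_{j+1}\|_0\lesssim\|\LL H_j+E_j\|_0+\|H_j-S_jH_j\|_2+\|H_j\|_a^2\lesssim M_j^{-9/5}.$$
The implicit constants do not depend on $j$. Since $M_j\ge L^{-P}$ with $P$ large, they can be absorbed, and~\eqref{induction} holds for $j+1$. So $Z^{(j)}$ converges in $H^a(\Sigma)$, and the limit gives a $C^2$ solution $U$ of $\E(U)=0$ with the required limits and with $|\partial_\xi U|\le C$. The maximum principle gives $0\le U\le1$. This proves~(i).

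Next we check~\eqref{bist}, by the argument of~\cite[Lemma~2.7]{dhz}. Along a subsequence of any sequence with $L\to0$, the rescaled periodic states $0<\bar u(L\,\cdot)<1$ converge uniformly to a constant zero of some $\overline{f_\lambda}$. By~\eqref{stab}, this zero is neither $0$ nor $1$. The principal eigenvalue is at least the mean of $\partial_uf_\lambda(y,\bar u(Ly))$, and this mean has a positive limit.

Lastly, let $\lambda>0$, $\eta=\kappa_0\lambda$ and $\sigma=\gamma\eta/\|\partial_\xi U\|_\infty$. By~\eqref{shift}, $U(x\cdot e-\sigma t,x/L)-\eta$ is a subsolution of~\eqref{eq}. It lies below a translate of the front at $t=0$, whence $c(e,\lambda)\ge\sigma$. The case $\lambda<0$ is symmetric, and~(ii) follows. The directions for which~\eqref{dioph} fails have measure at most $C\sum_{k\neq0}(L^p|k|^{-3})^{N-1}=O(L^p)$.\qed

\section{Dependence on the direction}\label{sec4}

\subsection{Proof of Theorem~\ref{thcont}}

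We glue pieces of stationary fronts of direction $e$ into an approximate front of direction $e'$. The idea is related to Mather's estimate for the Peierls barrier~\cite{ma1}.

Let $\lambda=\lambda_+(e)$ and $n=\lfloor R/\sqrt N\rfloor$. We may assume that $n\ge2$. Let $\M$ be the closure of the set of lattice translates of an ordered front. It is compact, totally ordered and invariant under translations, and its elements other than $0$ and $1$ are fronts in the direction $e$. For $0\le i\le n-1$, let $v_i$ be the least element of $\M$ such that $v_i(0)\ge i/n$. Then $v_0=0$ and the other $v_i$ are fronts.

{\it Step 1: a system of linear inequalities.} We claim that there are real numbers $t_1,\dots,t_{n-1}$ such that
\be\label{system}
t_j\le t_i-l\cdot e'\quad\hbox{whenever }l\in\{-1,0,1\}^N\hbox{ and }v_j\le T_lv_i.
\ee
For each such triple $(i,j,l)$, draw an edge from $i$ to $j$ with weight $-l\cdot e'$. Along a simple cycle through $i$, the sum $\bar l$ of the vectors $l$ satisfies $|\bar l|\le R$ and $v_i\le T_{\bar l}v_i$. Since $v_i$ is a front, $\bar l\cdot e\le0$. By~\eqref{cell}, the cycle has nonnegative weight. We can therefore take for $t_j$ the least weight of a path ending at $j$.

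{\it Step 2: gluing.} For $m\in\Z^N$, let $i(m)$ be the largest $i$ such that $t_i\le-m\cdot e'$, with $i(m)=0$ if there is none. Set $w_m=v_{i(m)}(\cdot-m)\in\M$. Let $m'=m+l$ with $l\in\{-1,0,1\}^N$, and write $i=i(m)$, $j=i(m')$. Then
$$w_m(m')=T_lv_i(0)\le(j+1)/n\le w_{m'}(m')+1/n.$$
Indeed, otherwise $i\ge1$, $j\le n-2$ and $v_{j+1}\le T_lv_i$. Then~\eqref{system} would give $t_{j+1}\le-m'\cdot e'$, against the definition of $j$. The same inequality holds with $m$ and $m'$ exchanged. Since $w_m$ and $w_{m'}$ are ordered,~\eqref{harnack} shows that they differ by at most $C/n$ in $C^1(m+[-1,1]^N)$.

Let $(\zeta(\cdot-m))_m$ be a smooth partition of unity with $\zeta\ge0$ supported in $(-1,1)^N$, and let $w=\sum_m\zeta(\cdot-m)w_m$. Then $|\NN_\lambda w|\le C/n$. Moreover, $w=0$ for $x\cdot e'\gg1$ and $w\ge1-C/n$ for $x\cdot e'\ll-1$. Lemma~\ref{lemcomp} yields $\lambda_+(e')\ge\lambda-C'/n$ for some constant $C'$.\qed

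\subsection{The upper bound in Theorem~\ref{thspeed}}

\begin{lem}\label{lemlip}
There is a constant $C_0$ such that $c(e',\lambda')\le C_0|e'-e|$ for all $e$, $e'$ and all $\lambda'<\lambda_+(e)$.
\end{lem}

\begin{proof}
Let $v$ be an ordered front for $\lambda=\lambda_+(e)$. We may write $e-e'=\tau\nu$ with $\tau>0$ and $|\nu|=1$. Fix $m$ with $h=-m\cdot e>0$. For $j\in\Z$, set $v_j=T_{jm}v$, $d_j=v_{j+1}-v_j>0$ and
$$\theta_j(t,x)=\Theta(\nu\cdot x+C_0t-jh/\tau),\qquad\Theta(s)=(1+\mathrm e^{-s})^{-1}.$$
The function $w=\sum_j\theta_jd_j$ is the average of the $v_j$ with weights $\pi_j=\theta_{j-1}-\theta_j$. With $S=\sum_j\theta_j(1-\theta_j)d_j$, one has $w_t=C_0S$. Since $|\Theta''|\le\Theta'=\Theta(1-\Theta)$ and $|\nabla d_j|\le Cd_j$,
$$\NN_\lambda w\le CS+f_\lambda(x,w)-\sum_j\pi_jf_\lambda(x,v_j)\le CS+K\sum_{i,j}\pi_i\pi_j|v_i-v_j|=(C+2K)S.$$
Thus $w$ is a supersolution if $C_0=C+2K$. The weights $\pi_j$ decay exponentially away from $j_0=\tau(\nu\cdot x+C_0t)/h$, and $(x+j_0m)\cdot e=x\cdot e'-C_0\tau t$. Hence $w$ tends to $1$ as this quantity tends to $-\infty$, and to $0$ as it tends to $+\infty$. Lemma~\ref{lemcomp} gives the conclusion.
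\end{proof}

To prove~\eqref{upper}, let $e''$ be the normalized projection of $e'$ on $V_e$. For any given $R$, the pair $(e,e'')$ satisfies~\eqref{cell} when $e'$ is close to $e$. By Theorem~\ref{thcont}, $\lambda<\lambda_+(e'')$ for such $e'$. Then $c(e',\lambda)\le C_0|e'-e''|\le2C_0\dist(e',V_e)$.

\subsection{The lower bound in Theorem~\ref{thspeed}}

A {\it gap} of a totally ordered set $\M$ is a pair $v^-<v^+$ of elements of $\M$ with no other element between them. The next proposition is the main step. It says that if the fronts of direction $e$ can carry stationary steps, then this direction is not at its threshold.

\begin{pro}\label{prokey}
Let $\lambda>0$ and $k\in\Lambda_e$. Let $\M$ be a compact and totally ordered set of steady states, which contains $0$ and $1$ and is invariant under all $T_m$. Assume that its elements satisfy~\eqref{weak}, and that
\be\label{gap}
T_kv^-\ge v^+\quad\hbox{for every gap }v^-<v^+\hbox{ of }\M.
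\ee
Then $c(e,\lambda')\le0$ for all $\lambda'\in I$ close to $\lambda$.
\end{pro}

\begin{proof}
{\it Step 1: filling the gaps.} We call {\it leaves} the elements of $\M$ and the functions $(1-t)v^-+tv^+$, where $v^-<v^+$ is a gap and $0<t<1$. Through each point $(x,s)\in\R^N\times[0,1]$ passes the graph of exactly one leaf $\ell$. Set
$$P(x,s)=\nabla\ell(x),\qquad\tilde f(x,s)=-\dv(A\nabla\ell)(x).$$
The function $\tilde f(x,\cdot)$ is obtained from $f_\lambda(x,\cdot)$ by linear interpolation across the intervals $(v^-(x),v^+(x))$. So $\tilde f$ is continuous, periodic in $x$ and $K$-Lipschitz in $s$, and~\eqref{harnack} holds for differences of leaves. As the leaves are bounded in $C^2$, it follows that $P$ is Lipschitz (compare~\cite{mo1}). The chain rule applied to $\nabla\ell=P(x,\ell)$ gives
\be\label{calib}
\dv_x(AP)+\tfrac12\partial_s(AP\cdot P)+\tilde f=0\quad\hbox{a.e.}
\ee
Since $P$ is periodic and vanishes for $s=0$ and $s=1$, the integral of $\tilde f$ over $\T^N\times[0,1]$ is zero. That of $f_\lambda$ is positive. Hence $\M$ has at least one gap.

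If $\ell=(1-t)v^-+tv^+$ and $d=v^+-v^-$, then~\eqref{gap} and~\eqref{harnack} give $T_k\ell-\ell\ge(1-t)d+tT_kd\ge d/C$. The interpolation error in this gap is at most $Kd^2$. Therefore, for every leaf $\ell$,
\be\label{error}
|f_\lambda-\tilde f|(x,\ell(x))\le C\,|\ell(x+k)-\ell(x)|^2.
\ee

{\it Step 2: a region of finite volume.} Let $v$ be the lower end of a gap. Since $T_kv>v$, Lemma~\ref{lemfront} shows that $v$ is a front. Define
$$q=\inf\{T_mv\ |\ m\in\Lambda_e\},\qquad p=\inf\{T_mv\ |\ m\cdot e<0\}.$$
These are $\Lambda_e$-periodic elements of $\M$. They are fronts, because by~\eqref{weak} they lie between two translates of $v$. Furthermore, $q<v<T_kv\le p$, and $T_mq\ge p$ whenever $m\cdot e<0$. For each $x$, the intervals $(q(x+m),p(x+m))$ with $m\in\Z^N/\Lambda_e$ are thus pairwise disjoint. On the quotient $X=\R^N/\Lambda_e$, the function $\psi=p-q$ then satisfies
$$\int_X\psi\le1.$$
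Being Lipschitz, $\psi$ tends to $0$ at infinity in $X$.

{\it Step 3: the energy excess.} Let $\mathcal K=\{z\in H^1(X)\ |\ 0\le z\le\psi\}$, and set
$$G(x,s)=\int_0^s\big(\tilde f(x,q+r)-\tilde f(x,q)\big)dr,\qquad Q(x,s)=P(x,q+s)-\nabla q.$$
We claim that, for all $z\in\mathcal K$,
\be\label{excess}
J(z):=\int_X\Big(\frac12A\nabla z\cdot\nabla z-G(x,z)\Big)=\frac12\int_XA\Xi\cdot\Xi,\quad\hbox{where }\Xi=\nabla z-Q(x,z).
\ee
Indeed, let $Y(x,s)=\int_0^sAQ(x,r)\,dr$. The analogue of~\eqref{calib} for the functions $\ell-q$, integrated in $s$, reads $\dv_xY=-\frac12AQ\cdot Q-G$. The two integrands in~\eqref{excess} then differ by $\dv(Y(x,z))$. (The chain rule is justified by mollifying $Y$, since $\dv_xY$ and $\partial_sY$ are continuous.) This divergence is integrable, and its integral is zero because $|Y(x,z)|\le Cz^2\in L^1(X)$.

Fix $0<\sigma<\int_{(0,1)^N}(v-q)$, to be chosen small in Step~5. If $J(z)=0$, then $\nabla(q+z)=P(x,q+z)$, so $q+z$ is a $\Lambda_e$-periodic leaf. If this leaf is not $q$, it lies above $T_mv$ for some $m\in\Lambda_e$. It then lies above $v$, and $\int_Xz>\sigma$. The sublevel sets of $J$ in $\mathcal K$ are weakly compact in $H^1(X)$, and they are compact in $L^1(X)$ by dominated convergence. It follows that
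$$J_0:=\min\Big\{J(z)\ \Big|\ z\in\mathcal K,\ \int_Xz=\sigma\Big\}>0.$$

{\it Step 4: an obstacle problem.} Let $0<\mu<\min(\sigma,J_0/\sigma)$, and let $z$ minimize $J(z)-\mu\int_Xz$ among all $z\in\mathcal K$ with $\int_Xz\le\sigma$. Comparison with the zero function gives
\be\label{small}
J(z)\le\mu\sigma<J_0,
\ee
so that $\int_Xz<\sigma$. Thus $u=q+z$ solves a double obstacle problem with $C^2$ obstacles $q<p$ and a bounded right-hand side, and $u\not\equiv p$. By the regularity theory for this problem~\cite[Chapter~1]{fr}, $u\in W^{2,r}_{loc}$ for all $r<\infty$. The function $\dv(A\nabla u)+\tilde f(x,u)$ equals $-\mu$ where $q<u<p$, is at most $-\mu$ where $u<p$, and vanishes a.e.\ on the two contact sets. Hence
\be\label{EL}
\dv(A\nabla u)+\tilde f(x,u)=-\mu\,\mathbf 1_{\{u<p\}}\quad\hbox{a.e.}
\ee

{\it Step 5: $u$ is a supersolution of the original equation.} Fix $x_0\in\R^N$ and let $B=B(x_0,|k|+1)$. Let $\ell_y$ be the leaf through $(y,u(y))$. Since $\Xi=\nabla u-P(x,u)$, one has $|\nabla(u-\ell_y)|\le|\Xi|+C|u-\ell_y|$. By Gronwall's lemma,
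$$|u(x)-\ell_y(x)|\le C\int_0^1|\Xi|(y+t(x-y))\,dt\quad\hbox{for }x,y\in B.$$
We square this inequality and integrate it over $B\times B$. By~\eqref{excess}, there is a leaf $\ell$ with $\|u-\ell\|_{L^2(B)}^2\le CJ(z)$. From~\eqref{EL} and interior elliptic estimates,
$$|u-\ell|\le C\big(\sqrt{J(z)}+\mu\big)\quad\hbox{at }x_0\hbox{ and at }x_0+k.$$
By~\eqref{harnack}, the same bound holds for $\ell_{x_0}-\ell$ at these two points. Since $u(x_0+k)=u(x_0)=\ell_{x_0}(x_0)$, it also holds for $\ell_{x_0}(x_0+k)-\ell_{x_0}(x_0)$. Now~\eqref{error} and~\eqref{small} give
$$|f_\lambda-\tilde f|(x_0,u(x_0))\le C_1(J(z)+\mu^2)\le2C_1\sigma\mu,$$
where $C_1$ does not depend on $x_0$, $\sigma$ or $\mu$. We choose $\sigma\le1/(4C_1)$. Then
\be\label{super}
\NN_\lambda u\le-\mu/2\ \hbox{ a.e.\ in }\{u<p\},\qquad\NN_\lambda u=0\ \hbox{ a.e.\ in }\{u=p\}.
\ee

{\it Step 6: the function $\chi=p-u$ has compact support in $X$.} By~\eqref{EL}, $\dv(A\nabla\chi)\ge\mu-K\psi$ in $\{\chi>0\}$. Let $\chi(x_0)>0$ with $x_0$ far away in $X$. For a small $\epsilon>0$ independent of $x_0$, the function $\chi-\epsilon|x-x_0|^2$ is a subsolution of $\dv(A\nabla\,\cdot)=0$ in $B(x_0,1)\cap\{\chi>0\}$. It is positive at $x_0$, so $\chi\ge\epsilon$ somewhere on $\partial B(x_0,1)$. This is impossible, since $\chi\le\psi$ and $\psi\to0$ at infinity. Hence there is $R$ such that $\chi$ is supported in $\{|\Pi x|\le R\}$, where $\Pi$ is the orthogonal projection on $V_e$. This set is compact modulo $\Lambda_e$.

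{\it Step 7: repeating $\chi$ along the front.} Let $\Gamma_h=\{m\in\Z^N\ |\ -h<m\cdot e\le0\}$. There is $h>0$ such that
\be\label{rec}
|T_mp-p|\le\mu/(8K)\ \hbox{ in }\{|\Pi x|\le R\},\ \hbox{ for all }m\in\Gamma_h.
\ee
Indeed, if the group $\Z^N\cdot e$ is discrete, then $\Gamma_h=\Lambda_e$ for small $h$. If it is dense, then $T_mp=\inf\{T_lv\ |\ l\cdot e<m\cdot e\}$ decreases to $p$ as $m\cdot e\to0^-$. In both cases $\dist(\cdot,\Gamma_h)$ is bounded on $e^\perp$: a lattice point near $e^\perp$ is brought into $\Gamma_h$ by adding a bounded multiple of a fixed $m_0$, chosen so that $m_0\cdot e$ generates the group in the first case and lies in $(0,h)$ in the second one.

Let $\Gamma$ be a maximal subset of $\Gamma_h$ whose distinct points satisfy $|\Pi(m-m')|>2R$, and set
$$W=p-\sum_{m\in\Gamma}\chi(\cdot-m).$$
The terms of this sum have disjoint supports, which lie in a fixed strip. By~\eqref{super} and~\eqref{rec}, $\NN_\lambda(T_mp-\chi)\le-\mu/4$ a.e.\ in $\{\chi>0\}$ for each $m\in\Gamma$. Therefore $\NN_\lambda W\le-(\mu/4)\mathbf 1_{\{W<p\}}$. Since $\chi\not\equiv0$ and $\dist(\cdot,\Gamma+\Lambda_e)$ is bounded on $e^\perp$, Lemma~\ref{lemdense} completes the proof.
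\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thspeed}]
Let $\lambda=\lambda_+(e)$. The distance from $e'$ to $V_e$ is comparable to the maximum of $|k\cdot e'|$ over a basis of $\Lambda_e$. So, if~\eqref{lower} fails, there are $k\in\Lambda_e$ and $(e_n,\lambda_n)\to(e,\lambda)$ such that
$$0\le c_n:=c(e_n,\lambda_n)<-\frac{k\cdot e_n}{n}.$$
Let $u_n$ be a corresponding front, chosen ordered if $c_n=0$. The closure of the set $\{u_n(t,\cdot+m)\ |\ t\in\R,\ m\in\Z^N\}$ is totally ordered, is invariant under translations, and contains $0$ and $1$. These sets consist of uniformly Lipschitz functions, so a subsequence of them converges in the Hausdorff sense. Let $\M$ be the set of steady states for $\lambda$ which belong to the limit. It has all the properties required in Proposition~\ref{prokey}, except possibly~\eqref{gap}.

We claim that, for each $s\in(0,1)$, there is $v\in\M$ with $v(0)\le s\le v(k)$. If $c_n=0$ along a subsequence, a translate of $u_n$ by a multiple of $k$ satisfies these inequalities, and we pass to the limit. Otherwise, let $\tau_n=-k\cdot e_n/c_n>n$, so that $u_n(t+\tau_n,x)=u_n(t,x+k)$. Normalize $u_n$ by $u_n(0,0)=s$. There is $t_n\in[-\tau_n,0]$ with $\partial_tu_n(t_n,0)\le1/n$, and $u_n(t_n,0)\le s\le u_n(t_n,k)$. A limit $u$ of the functions $u_n(t_n+\cdot,\cdot)$ satisfies $u_t\ge0$ and $u_t(0,0)=0$. By the strong maximum principle, $v=u(0,\cdot)$ is a steady state. The claim follows.

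Given a gap $v^-<v^+$, apply the claim with $v^-(0)<s<v^+(0)$. Then $v\le v^-$ and $T_kv\ge v^+$, which gives~\eqref{gap}. Proposition~\ref{prokey} now contradicts the definition of $\lambda_+(e)<\bar\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $e_n\in V_e$, the convergence follows from Theorem~\ref{thcont} and upper semicontinuity. If $e_n\notin V_e$ and $n$ is large, then~\eqref{lower} gives $\lambda_+(e_n)\le\lambda_+(e)-\epsilon/2$. If $\lambda_+(e)=0$, continuity follows from upper semicontinuity, since $\lambda_+\ge0$.
\end{proof}

\section{Extinction or freezing: proof of Theorem~\ref{thalt}}\label{sec5}

We call {\it trap} a continuous weak stationary supersolution $0\le w\le1$, for some $\lambda>0$, such that $w\not\equiv1$ and $w=1$ outside a ball. We call {\it foliation} a family $(\ell_s)$ as in the statement.

{\it Step 1: a trap yields the first implication in (ii).} The function $W=\min_mT_mw$ is a periodic supersolution. It is not a steady state, since it would then coincide with a translate of $w$ by the strong maximum principle. The solution starting from $W$ thus decreases to a periodic steady state $\bar u<W$. This state is not unstable: otherwise, adding a small multiple of the principal eigenfunction would give a subsolution strictly between $\bar u$ and $W$. By~\eqref{bist}, $\bar u=0$.

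Consequently, for large $t$ and then large $r$, the value $w_1$ at time $t$ of the solution starting from $\min_{|m|\le r}T_mw$ satisfies $w_1\le\delta/2$ in $[0,1]^N$. The function $w_1$ is a supersolution, and it tends to $1$ at infinity. Let $\eta=\kappa_0\lambda/2$. By~\eqref{shift}, $\min(w_1+\eta,1)$ is a supersolution for every parameter at most $\lambda/2$. It is at least $\eta$ everywhere, at most $\delta$ in $[0,1]^N$, and equal to $1$ outside a ball. Comparison with its lattice translates gives the implication.

{\it Step 2: if there is no trap, there is a foliation.} For large $r$, take $\lambda=1/r$ and $B_r=B(0,r)$. Let $u_{r,0}$ solve $-\dv(A\nabla u_{r,0})+Ku_{r,0}=0$ in $B_r$, with boundary value $1$. This function is a subsolution. The solution $u_r$ of~\eqref{eq} in $B_r$, with initial datum $u_{r,0}$ and boundary value $1$, is thus nondecreasing in time. It converges to $1$, for its limit, extended by $1$, would otherwise be a trap.

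Since $u_{r,0}$ minimizes $\int_{B_r}(A\nabla u\cdot\nabla u+Ku^2)$ for its boundary values, this integral is $O(r^{N-1})$. By~\eqref{bal} and the choice of $\lambda$, $\int_{B_r}\int_0^1f_\lambda(x,s)\,ds\,dx=O(r^{N-1})$ as well. The energy identity then gives
$$\int_{B_r}\Big(u_{r,0}^2+\int_0^{+\infty}(\partial_tu_r)^2dt\Big)dx\le Cr^{N-1}.$$
So the same integral is $O(1/r)$ on some lattice cube contained in $B_{r/2}$. Translate this cube to $[0,1]^N$, and let $r\to+\infty$. By the Harnack inequality, $u_{r,0}\to0$ locally uniformly. Hence, for each $s\in(0,1)$, the time $t_r(s)$ at which $u_r(t,0)=s$ tends to $+\infty$.

Along a diagonal subsequence, the functions $u_r(t_r(s)+\cdot,\cdot)$ converge for all rational $s$. The limits are entire solutions for $\lambda=0$. Their time derivatives are nonnegative and vanish in $\R\times[0,1]^N$, hence everywhere. We obtain ordered steady states $\ell_s$ with $\ell_s(0)=s$. By~\eqref{harnack}, this family extends continuously to $s\in[0,1]$, and it is a foliation.

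{\it Step 3: a foliation yields (i).} Suppose that $0<w<1$ is a steady state tending to $0$ at infinity. Let $B$ be a ball outside of which $w\le\delta$. Let $s^*\in(0,1)$ be the least $s$ such that $w\le\ell_s$ in $\overline B$. By~\eqref{stab} and the maximum principle, $w\le\ell_{s^*}$ in $\R^N$. These two functions touch, so $w=\ell_{s^*}$. For small $s>0$ one then has $0<\ell_s\le\delta$ in $\R^N$, which~\eqref{stab} excludes.

Let now $u_0$ have compact support. Then $u(1,\cdot)<1$ has Gaussian decay, whereas stationary fronts decay at most exponentially by~\eqref{harnack}. So $u(1,\cdot)$ lies below the minimum of $2N$ suitably translated stationary fronts, whose directions are the coordinate vectors and their opposites. This minimum is a supersolution tending to $0$ at infinity. The solution starting from it decreases uniformly to a steady state, which is $0$ by the previous paragraph. The statements about the state $1$ follow by symmetry.

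{\it Step 4: conclusion.} If there is a foliation, then (i) holds. If there is none, Step~2 provides a trap for the equation satisfied by $u$ and one for the equation satisfied by $1-u$, and (ii) holds by Step~1. The two cases clearly exclude each other.\qed

\section{Appendix}

\begin{proof}[Proof of Proposition~\ref{progen}]
The admissible functions $f$ form an open subset of the Fr\'echet space of smooth balanced reactions. Indeed, a limit of intermediate periodic states which are not unstable is not unstable, and it is intermediate by~\eqref{stab}. Since the rational directions are countable, it is enough to show that the property $\lambda_+(e)>0$ is open and dense for a given rational $e$.

If $\lambda_+(e)>0$ and $v$ is a stationary front for a positive $\lambda$, then~\eqref{shift} gives $\NN_0(v+\eta)\le-\gamma\eta$. The function $v+\eta$ remains a supersolution for nearby reactions, so the property is open.

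For density, let $v$ be an ordered front for $\lambda=0$. Since $e^\perp/\Lambda_e$ is compact, the projection of the graph of $v$ to $\T^N\times(0,1)$ is closed and has empty interior. There is thus $h\in C_c^\infty(\T^N\times(0,1))$ with zero integral, which is nonpositive on this projection and negative somewhere on it. For the reaction $f+\epsilon h$ with small $\epsilon>0$, Lemma~\ref{lemdense} applies to $W=v$ and gives $\lambda_+(e)>0$.
\end{proof}

\noindent{\bf An example of freezing.} Take $f_\lambda=u(1-u)(u-1/2+\lambda)$ with $\bar\lambda$ small, and $A=\mathrm{diag}(a(x_1),\dots,a(x_N))$. Here $1/a=1+b$, where $b\ge0$ is smooth, $1$-periodic, supported in $\Z+(-h,h)$, and $\int_0^1b=400N$. Let $h>0$ be small.

The variance of a periodic function $\varphi$ of one variable is at most
$$\int_0^1|\varphi-\varphi(1/2)|^2\le\Big(\frac14+800Nh\Big)\int_0^1a\varphi'^2\le\int_0^1a\varphi'^2.$$
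The first positive eigenvalue of $-\dv(A\nabla\,\cdot)$ on $\T^N$ is therefore at least $1>\max f_\lambda'$. So all periodic steady states are constant, and~\eqref{bist} holds.

Define $G$ on $[-h,1+h]$ by $G(1/2)=G'(1/2)=0$, with $(aG')'=1/(50N)$ in $(h,1-h)$ and $(aG')'=-1$ elsewhere. Then $G\ge0$ and $G\le1/(400N)$ in $[h,1-h]$. Outside this interval $|aG'|\ge1/(200N)$, so $G\ge2$ at both endpoints. The function $\min\big(1,1/4+\sum_iG(x_i)\big)$ on $[-h,1+h]^N$, extended by $1$, is a supersolution for small $\lambda>0$. This is because $f<-1/25$ on $[1/4,1/4+1/400]$ and $f<1/2$ on $[0,1]$. It is thus a trap, and case~(ii) of Theorem~\ref{thalt} holds.

\end{document}
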